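\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\one}{\mathbf 1}

\title{Edge-spectral supersaturation for odd cycles\\ at and beyond the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

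\begin{abstract}
Fix $k\ge2$, and let $h_k(m,\theta)$ be the least number of copies of $C_{2k+1}$ in an $m$-edge graph of spectral radius greater than $\theta$. Put $g_a(m)=\frac12(a-1+\sqrt{4m-a^2+1})$. Liu, Lou and Sun found the leading term of $h_k(m,\theta)$ at the threshold $\theta=g_k(m)$.

We find the second term, describe all extremal graphs up to a bounded number of edges, and show that the exact minimum is attained in an explicit list of bounded size. For $C_5$ we obtain a closed formula for all large $m$.

We also determine the asymptotics beyond the threshold. The normalized minimum is an explicit step function of the surplus $\theta-\sqrt m$ while the surplus is bounded. When the surplus tends to infinity, the minimum is asymptotic to $(\theta^{2k+1}-(2m-\theta^2)^{k+1/2})/(4k+2)$. Finally, for $k\le a\le\delta_k\sqrt m$, an $m$-edge split graph $K_a\vee I_b$ is the unique graph with the fewest copies of $C_{2k+1}$ among all $m$-edge graphs whose spectral radius is at least its own.
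\end{abstract}

\section{Introduction}

The Brualdi--Hoffman--Tur\'an problem asks how large the spectral radius $\rho(G)$ of an $m$-edge graph $G$ can be if $G$ avoids a given graph. The associated supersaturation problem asks how many copies of that graph appear once this value is exceeded. We study the second problem for odd cycles. Write $N(F,G)$ for the number of copies of $F$ in $G$, and let
$$
h_k(m,\theta):=\min\{N(C_{2k+1},G): e(G)=m,\ \rho(G)>\theta\}.
$$

In classical extremal graph theory, the model for such questions is the theorem of Lov\'asz and Simonovits \cite{LS}, which gives the exact number of cliques forced in a range above the Tur\'an number. Spectral counting goes back to Bollob\'as and Nikiforov \cite{BN}. For triangles, Ning and Zhai \cite{NZ} found the sharp bound at $\rho(G)=\sqrt m$. Zhang and Zhai \cite{ZZ} and Chen, Li and Tang \cite{CLT} found sharp bounds at the spectral radii of $K_2\vee I_b$ and $K_3\vee I_b$, respectively. The latter paper also proves $N(C_3,G)\ge m(\rho(G)-\sqrt m)$. Sharp asymptotic results are known for even cycles \cite{LLLZ} and for color-critical graphs of chromatic number at least four \cite{CL,FLZ}. For odd cycles in graphs of given order, see \cite{CL2}.

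For real $a$, define
$$
g_a(m):=\frac{a-1+\sqrt{4m-a^2+1}}2 .
$$
This is the spectral radius of the split graph $K_a\vee I_b$ whenever that graph has $m$ edges. By \cite{ZLS,LZS}, for fixed $k\ge2$ and large $m$, every $C_{2k+1}$-free graph with $m$ edges has $\rho(G)\le g_k(m)$. Fang, Lin and Zhai \cite{FLZ3} showed that $h_k(m,g_k(m))=\Theta(m^k)$. Liu, Lou and Sun \cite{LLS} then solved a problem from \cite{LLLZ} by proving
\begin{equation}\label{eq:LLS}
h_k(m,g_k(m))=(\alpha_k+o(1))m^k,\qquad
\alpha_k:=\frac{\lceil k^2/2\rceil(k-1)!}{(k+1)^k}.
\end{equation}
This leaves open the exact minimum and the extremal graphs (compare the problem posed in \cite{FZZ}), and also the behavior of $h_k(m,\theta)$ for larger $\theta$.

We begin at the threshold. Let $H_k$ be the graph on $\{1,\dots,k+1\}$ in which $\{1,\dots,k\}$ is a clique and $k+1$ is adjacent to $1,\dots,\lceil k/2\rceil$. It has $\lceil k^2/2\rceil$ edges. Let $Y(n_1,\dots,n_{k+1})$ be obtained from $H_k$ by adding, for each $j$, exactly $n_j$ vertices with neighborhood $\{1,\dots,j\}$. Put $\epsilon_k=1$ for even $k$ and $\epsilon_k=2$ for odd $k$, and set
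$$
\beta_k:=\frac{\epsilon_k(k-1)!}{(k+1)^k}
\Big(\Big\lceil\frac{k^2}2\Big\rceil+\frac{k-1}{k}\Big\lfloor\frac k2\Big\rfloor\Big).
$$

\begin{theorem}\label{thm:threshold}
Fix $k\ge2$ and let $m$ be sufficiently large.
\begin{enumerate}
\item[(i)] $h_k(m,g_k(m))=\alpha_km^k-\beta_km^{k-1/2}+O_k(m^{k-1})$.
\item[(ii)] After the deletion of $O_k(1)$ edges and of all isolated vertices, every graph attaining the minimum consists of $H_k$ and an independent set. In this set, $\epsilon_k\sqrt m/k+O_k(1)$ vertices have a $k$-clique of $H_k$ as their neighborhood, and the others are complete to $H_k$.
\item[(iii)] The minimum is attained by one of the boundedly many $m$-edge graphs $Y(n_1,\dots,n_{k+1})$ with $n_1,\dots,n_{k-1}=O_k(1)$ and $n_k=\epsilon_k\sqrt m/k+O_k(1)$.
\end{enumerate}
\end{theorem}

For $k=2$, part (i) gives $\frac29m^2-\frac5{18}m^{3/2}+O(m)$, and the finite problem in (iii) can be solved in closed form.

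\begin{corollary}\label{cor:C5}
Let $m$ be sufficiently large. For an integer $y$, let $p_y\in\{0,1,2\}$ be congruent to $2y+2-m$ modulo $3$. Take the largest $y$ with $4y^2+2y+9+4p_y\le m$, and put $t=(m-2-2y+p_y)/3$. Then
$$
h_2\Big(m,\frac{1+\sqrt{4m-3}}2\Big)=t(2t+y-p_y-2).
$$
The minimum is attained by $Y(p_y,y-p_y,t)$.
\end{corollary}

Our second theorem extends \eqref{eq:LLS} to larger values of $\theta$. Here $(x)_j=x(x-1)\cdots(x-j+1)$.

\begin{theorem}\label{thm:range}
Fix $k\ge2$.
\begin{enumerate}
\item[(i)] For every fixed real $a\ge k$, with $n=\lfloor a\rfloor+1$,
$$
h_k(m,g_a(m))=\Big(\Big\lfloor\frac{n(a-1)}2\Big\rfloor+1\Big)\frac{(n-2)_{k-1}}{n^k}\,m^k+O_{k,a}(m^{k-1/2}).
$$
\item[(ii)] Uniformly over all $\theta\ge\sqrt m$ for which the minimum is defined,
$$
h_k(m,\theta)=\frac{\theta^{2k+1}-(2m-\theta^2)^{k+1/2}}{4k+2}+O_k(m^k).
$$
\end{enumerate}
\end{theorem}

The case $a=k$ of (i) contains \eqref{eq:LLS}. For $C_5$, the coefficient in (i) equals $\frac29,\frac13,\frac58,\frac34$ on $[2,\frac73)$, $[\frac73,3)$, $[3,\frac72)$, $[\frac72,4)$, respectively. The main term in (ii) has order $(\theta-\sqrt m)m^k$, so it dominates the error when $\theta-\sqrt m\to\infty$. Recall also that $g_a(m)=\sqrt m+\frac{a-1}2+o(1)$ for fixed $a$, and that $h_k$ is monotone in $\theta$. The theorem therefore gives the asymptotics above the threshold whenever $\theta-\sqrt m$ tends to infinity or to a limit that is not a jump of the step function. At each jump it covers $\theta=g_a(m)$.

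Our last theorem has no error term. The number of copies of $C_{2k+1}$ in $K_a\vee I_b$ is the polynomial
$$
P_k(a,b):=\sum_{j=0}^k\frac1{2(2k+1-j)}\binom{2k+1-j}{j}(a)_{2k+1-j}\,(b)_j ,
$$
where $j$ is the number of vertices of the cycle in $I_b$.

\begin{theorem}\label{thm:split}
For every $k\ge2$ there is $\delta_k>0$ with the following property. Let $a,b$ be real numbers with $\binom a2+ab=m$ and $k\le a\le\delta_k\sqrt m$. Then every $m$-edge graph $G$ with $\rho(G)\ge g_a(m)$ satisfies
$$
N(C_{2k+1},G)\ge P_k(a,b).
$$
Equality holds if and only if $a,b$ are integers and $G$ is $K_a\vee I_b$, apart from isolated vertices.
\end{theorem}

For $a=k$ this is the extremal theorem of \cite{ZLS,LZS} for large $m$. For larger $a$ it is an odd-cycle counterpart of the triangle results of \cite{ZZ,CLT}, valid for clique sizes up to order $\sqrt m$. Some upper bound on $a$ is necessary (Remark~\ref{rem:range}). We do not determine the best $\delta_k$, and for $k\ge3$ we do not solve the finite problem of Theorem~\ref{thm:threshold}(iii) in closed form.

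Here is an outline of the proofs. A graph with few cycles must have many non-injective closed walks. We show that this forces the adjacency matrix to be nearly of rank two and the maximum degree to be much larger than $\sqrt m$. From these two facts we obtain a small core, without using a stability theorem. We then compare the graph with the join of its core and an independent set, and compare that join with a split graph. Both comparisons have errors proportional to the number of edges changed, which is what makes exact results possible.

Several tools come from earlier work. The use of the odd spectral moment, the edge-cover bound on non-injective walks, and the use of de Caen's inequality in the borderline case are from \cite{LLS}. Identity \eqref{eq:twostep} adapts an argument of \cite{FLZ3} for a core of fixed size.

Section~2 collects basic estimates and constructions. Section~3 finds the core and makes the two comparisons. Section~4 proves the theorems.

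\section{Preliminaries}

Throughout, $k\ge2$ is fixed, $\ell=2k+1$ and $N(G)=N(C_\ell,G)$. The letter $c$ denotes a positive constant that may change from line to line. Constants depend only on $k$ and on parameters declared to be fixed. Statements containing $o(\cdot)$ concern a sequence of graphs with $m\to\infty$, whose index we suppress. We write $N_X(v)$ for the set of neighbors of $v$ in $X$ and $d_X(v)=|N_X(v)|$. For graphs on a common vertex set, $\dist(G,G')=|E(G)\triangle E(G')|$. For a vector $\bz$, put $\bz(X)=\sum_{u\in X}z_u$.

Let $A$ be the adjacency matrix of an $m$-edge graph $G$, with largest eigenvalue $\rho$ and least eigenvalue $-\mu$. We call the remaining eigenvalues \emph{inner}. The sum of their squares is $\Sigma=2m-\rho^2-\mu^2$. Let $W'(G)$ be the number of closed walks $v_0v_1\cdots v_{2k}v_0$ in which $v_0,\dots,v_{2k}$ are not all distinct. Then
\begin{equation}\label{eq:trace}
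\tr A^\ell=2\ell N(G)+W'(G).
\end{equation}

We use two standard inequalities. By Weyl's inequality \cite{HJ}, corresponding eigenvalues of two symmetric matrices differ by at most the operator norm of the difference. For two graphs this norm is at most $\sqrt{2\dist(G,G')}$. By de Caen's inequality \cite{dC}, a graph with $r\ge2$ vertices and $s$ edges satisfies $\sum_ud_u^2\le s\big(\frac{2s}{r-1}+r-2\big)$.

Suppose that $V(G)=S\cup B$, where $B$ is independent, and let $H=G[S]$. For every unit vector $\bz\in\mathbb R^S$,
\begin{equation}\label{eq:rayleigh}
\rho^2\ge\rho\,\bz^\top A(H)\bz+\sum_{v\in B}\bz(N_S(v))^2 .
\end{equation}
To see this, extend $\bz$ by the entries $\bz(N_S(v))/\rho$ on $B$, and use that $\rho I-A$ is positive semidefinite.

\begin{lemma}\label{lem:walks}
If $G$ has maximum degree $\Delta$, then
$$
W'(G)=O(m^k)\qquad\text{and}\qquad
W'(G)\le\ell\Delta\sum_{j=1}^{k-1}\rho^{2k-2j-2}\tr A^{2j+1}.
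$$
\end{lemma}

\begin{proof}
After one of $\ell$ rotations, a non-injective walk has $v_0=v_i$ for some $1\le i\le2k$. It is then determined by $i$ and the $k$ oriented edges $v_1v_2,v_3v_4,\dots,v_{2k-1}v_{2k}$. This proves the first bound, as in \cite{LLS}.

The walk also splits at a repeated vertex into closed walks of lengths $2j+1$ and $2k-2j$, where $1\le j\le k-1$. Hence $W'(G)\le\ell\sum_j\sum_v(A^{2j+1})_{vv}(A^{2k-2j})_{vv}$. Now use $(A^{2i})_{vv}\le\rho^{2i-2}d(v)$.
\end{proof}

\begin{lemma}\label{lem:moment}
Suppose that $\rho\ge\sqrt m$, and let $\omega=\sqrt{2m-\rho^2}$. Then $\tr A^\ell\ge\rho^\ell-\mu^{\ell-2}\omega^2$, and
$$
2\ell N(G)\ge\rho^\ell-\omega^\ell-O(m^k)\ge(\rho-\sqrt m)m^k-O(m^k).
$$
\end{lemma}

\begin{proof}
Every eigenvalue satisfies $\lambda^\ell\ge-\mu^{\ell-2}\lambda^2$, which gives the first claim. The others follow from $\mu\le\omega\le\sqrt m$, \eqref{eq:trace} and Lemma~\ref{lem:walks}.
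\end{proof}

Next we compare a graph with a split graph having real parameters. The function $g_a(m)$ increases with $a$ for $|a|\le\sqrt m$, and $g_1(m)=\sqrt m$. For $a=o(\sqrt m)$,
\begin{equation}\label{eq:dg}
\partial_ag_a(m)=\tfrac12+o(1),\qquad \partial_mg_a(m)=\frac{1+o(1)}{2\sqrt m}.
\end{equation}
So if $\rho=(1+o(1))\sqrt m$, there is a unique $a$ with $|a|\le\sqrt m$ and $\rho=g_a(m)$, and it satisfies $a=o(\sqrt m)$. We call $a$ the \emph{split parameter} of $G$. For $a\ge1$ and $\rho=g_a(m)$, put
$$
M=m-\binom a2,\qquad b=\frac Ma,\qquad \nu=\rho-a+1,\qquad F(a,m)=P_k(a,b).
$$
Then $\rho$ and $-\nu$ are the roots of $X^2-(a-1)X-M$, and
\begin{equation}\label{eq:nu}
\rho^2+\nu^2+(a-1)=2m .
\end{equation}
Define a polynomial $W(a,b)$ by
\begin{equation}\label{eq:W}
\rho^\ell-\nu^\ell-(a-1)=2\ell P_k(a,b)+W(a,b).
\end{equation}
For positive integers $a,b$, the nonzero eigenvalues of $K_a\vee I_b$ are $\rho$, $-\nu$ and $-1$, the last with multiplicity $a-1$. Thus $W(a,b)=W'(K_a\vee I_b)$. Finally, let
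$$
\psi(x)=\prod_{j=2}^k\Big(1-\frac jx\Big)=\frac{(x-2)_{k-1}}{x^{k-1}},\qquad \varphi=1-\psi .
$$
On $[k,\infty)$ we have $\psi\ge0$, $2/x\le\varphi(x)=O(1/x)$ and $\psi'(x)\ge c/x^2$.

\begin{lemma}\label{lem:poly}
We have $W(a,b)=\ell(a-1)\varphi(a)M^k+W^*(a,M)$, where for $1\le a\le\sqrt M$,
$$
W^*=O(a^2M^{k-1}),\qquad \partial_aW^*=O(aM^{k-1}),\qquad \partial_MW^*=O(M^{k-1}).
$$
Moreover, for $k\le a=o(\sqrt m)$,
$$
W(a,b)\ge(\ell-o(1))m^k,\quad F=O(am^k),\quad \partial_aF\ge cm^k,\quad \partial_mF=O(am^{k-1}).
$$
\end{lemma}

\begin{proof}
A closed walk of length $\ell$ in $K_a\vee I_b$ makes an odd number of steps inside $K_a$. If it makes at least three, it visits $I_b$ at most $k-1$ times. For each edge of $K_a$, the number of non-injective closed walks whose only step inside $K_a$ uses that edge is
\begin{equation}\label{eq:oneedge}
2\ell\big(a^{k-1}b^k-(a-2)_{k-1}(b)_k\big).
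\end{equation}
So the part of $W$ of degree $k$ in $b$ is $\ell(a-1)\varphi(a)M^k$. A non-injective walk has at most $2k$ distinct vertices. Hence the rest of $W$ is a combination of monomials $a^ib^j=a^{i-j}M^j$ with $j\le k-1$ and $i+j\le2k$. This gives the bounds on $W^*$. The lower bound on $W$ follows because $(a-1)\varphi(a)\ge1$.

Similarly, $P_k(a,b)$ is $\frac12(a-1)\psi(a)M^k$ plus a combination of such monomials with $j\le k-1$ and $i+j\le2k+1$. This gives the bounds on $F$ and $\partial_mF$, and
$$
\partial_aF=\tfrac12\big((a-1)\psi(a)\big)'M^k+O(a^2m^{k-1}).
$$
The function $((a-1)\psi(a))'$ is positive on $[k,\infty)$ and tends to $1$, so it is bounded away from zero.
\end{proof}

\begin{observation}\label{obs:opt}
Let $a\ge k$, $n=\lfloor a\rfloor+1$ and $s_r=\lfloor r(a-1)/2\rfloor+1$. Then $s_r\psi(r)/r>s_n\psi(n)/n$ for every integer $r>n$.
\end{observation}

\begin{proof}
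Let $\xi=\max\{s_n-1,\,n(n-2)/2\}$. Then $s_n\le\xi+1$ and $\xi\le n(a-1)/2<ns_r/r$. Also $\psi(r)/\psi(n)\ge(1-2/r)/(1-2/n)$. We must show that $(ns_r/r)\,\psi(r)/\psi(n)>s_n$.

If $r\ge n+2$, then $\psi(r)/\psi(n)\ge1+4/(n^2-4)$, and $4\xi/(n^2-4)>1$. This suffices.

If $r=n+1$, then $\psi(r)/\psi(n)\ge1+\frac2{(n+1)(n-2)}$. The product therefore exceeds $ns_r/r+n/(n+1)$. When $\xi$ is an integer, $ns_r/r\ge\xi+1/(n+1)$, and we are done. Otherwise $s_n\le\xi+\frac12$, and we are again done.
\end{proof}

We end the section with the constructions for Theorem~\ref{thm:range}.

\begin{proposition}\label{prop:construction}
The upper bounds in Theorem~\ref{thm:range} hold.
\end{proposition}

\begin{proof}
(i) Since $a<n$, we have $s_n\le\binom n2$. Take a graph $H$ with $n$ vertices and $s_n$ edges. Let $G$ consist of $H\vee I_t$ and fewer than $n$ isolated edges, with $e(G)=m$. By \eqref{eq:rayleigh} with $\bz$ constant, $\rho\ge\sqrt m+s_n/n-o(1)>g_a(m)$. Moreover,
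$$
N(G)=s_n(n-2)_{k-1}(t)_k+O(t^{k-1})=\frac{s_n\psi(n)}n\,m^k+O(m^{k-1}).
$$

(ii) Let $r_0=\sqrt{2m}+O(1)$ be the largest integer with $\binom{r_0+1}2\le m$. For $1\le r\le r_0$, let $G_r$ be the $m$-edge graph consisting of $K_r\vee I_t$ and fewer than $r$ isolated edges. Then $\rho(G_r)=g_r(m)+O(1)$, so consecutive values of $\rho(G_r)$ differ by $O(1)$. Also $\rho(G_1)=\sqrt m$ and $\rho(G_{r_0})\ge r_0$.

If $\rho(G_r)>\theta$ for some $r$, take the least such $r$. Then $\rho=\rho(G_r)=\theta+O(1)$. By \eqref{eq:nu}, the least eigenvalue $-\nu$ of the split component satisfies $\nu^2=2m-\theta^2+O(\sqrt m)$. Hence
$$
2\ell N(G_r)\le\rho^\ell-\nu^\ell=\theta^\ell-(2m-\theta^2)^{\ell/2}+O(m^k).
$$
If there is no such $r$, then $\theta=\sqrt{2m}-O(1)$. In that case the bound $\tr A^\ell\le(2m)^{\ell/2}$, valid for every $m$-edge graph, suffices.
\end{proof}

\begin{remark}\label{rem:range}
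Theorem~\ref{thm:split} fails for $b=3$. Let $n\ge\ell$, and compare $K_{n-3}\vee I_3=K_n-E(K_3)$ with $K_n-E(K_{1,3})$. In both graphs the three missing edges pairwise meet, and no $\ell$-cycle of $K_n$ contains all three. By inclusion--exclusion, the two graphs have equally many copies of $C_\ell$. Yet the second has the largest spectral radius among all graphs with $\binom n2-3$ edges, by Rowlinson's theorem \cite{Row}.
\end{remark}

\section{The core and the two comparisons}

We first show that a graph with noticeably fewer cycles than the moment bound suggests has a small core.

\begin{proposition}\label{prop:core}
Fix $\eta>0$. Suppose that $G$ has split parameter $a$, where $2\le a=o(\sqrt m)$, and that
\begin{equation}\label{eq:few}
2\ell N(G)\le\rho^\ell-\nu^\ell-\eta m^k .
\end{equation}
Let $\bx$ be a nonnegative unit eigenvector for $\rho$. Then there is a set $S$ of size $r=O(a)$ such that $G$ is at distance $o(m)$ from a complete bipartite graph with $S$ as one class, and, uniformly over the vertices,
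\begin{equation}\label{eq:perron}
x_u=\frac{1+o(1)}{\sqrt{2r}}\quad(u\in S),\qquad x_v=o\Big(\frac1{\sqrt r}\Big)\quad(v\notin S).
\end{equation}
\end{proposition}

\begin{proof}
Let $\omega=\sqrt{2m-\rho^2}=(1+o(1))\sqrt m$. By \eqref{eq:nu}, $\omega-\nu=o(1)$, and so $\omega^\ell-\nu^\ell=o(m^k)$. Lemma~\ref{lem:moment}, \eqref{eq:trace} and \eqref{eq:few} give
$$
0\le\omega^{2k}(\omega-\mu)\le\omega^\ell-\mu^{\ell-2}\omega^2\le W'(G)-(\eta-o(1))m^k .
$$
Thus $W'(G)\ge(\eta-o(1))m^k$. Since $W'(G)=O(m^k)$, we also get $\omega-\mu=O(1)$. Therefore $\Sigma=\omega^2-\mu^2=O(\sqrt m)$ and $\rho-\mu=O(a)$. For $1\le j\le k-1$ it follows that
$$
\tr A^{2j+1}\le\rho^{2j+1}-\mu^{2j+1}+\Sigma^{j+1/2}=O(am^j).
$$
Lemma~\ref{lem:walks} now gives $W'(G)=O(\Delta am^{k-1})$. Hence
$$
\Delta\ge cm/a,\qquad\text{and in particular}\qquad \sqrt m=o(\Delta).
$$

Let $\by$ be a unit eigenvector for $-\mu$, and let $\Pi$ be the plane spanned by $\bx$ and $\by$. Each column $\mathbf a_v$ of $A$ has norm at most $\sqrt\Delta$ and lies within $\sqrt\Sigma=o(\sqrt\Delta)$ of $\Pi$. Let $T$ be the neighborhood of a vertex of degree $\Delta$, and put $\bff=\one_T/\sqrt\Delta$. This unit vector lies within $o(1)$ of $\Pi$, and $0\le\bff^\top A\bff\le2m/\Delta=o(\sqrt m)$. Since $\rho,\mu=(1+o(1))\sqrt m$, the components of $\bff$ along $\bx$ and $\by$ have asymptotically equal absolute values. For a suitable sign of $\by$ we thus have, with errors measured in norm,
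$$
\bff=\frac{\bx+\by}{\sqrt2}+o(1),\qquad \bff':=\frac{A\bff}\rho=\frac{\bx-\by}{\sqrt2}+o(1).
$$
So $\bff,\bff'$ is within $o(1)$ of an orthonormal basis of $\Pi$. Uniformly in $v$,
$$
\mathbf a_v=\langle\mathbf a_v,\bff\rangle\bff+\langle\mathbf a_v,\bff'\rangle\bff'+o(\sqrt\Delta).
$$
The entries of $\bff'$ are nonnegative, and their sum is at most $2m/(\rho\sqrt\Delta)=o(\sqrt\Delta)$. Hence the second term is negligible. With $p_v=d_T(v)/\Delta$, we obtain
\begin{equation}\label{eq:columns}
\|\mathbf a_v-p_v\one_T\|=o(\sqrt\Delta).
\end{equation}
The coordinates in $T$ contribute $\Delta p_v(1-p_v)$ to the square of this norm. So $\min\{p_v,1-p_v\}=o(1)$ uniformly in $v$.

Let $S=\{v:p_v\ge1/2\}$ and $r=|S|$. We have
$$
\sum_vp_v^2=\frac{\|A\bff\|^2}\Delta=(1+o(1))\frac m\Delta,\qquad \sum_vp_v\le\frac{2m}\Delta .
$$
The vertices outside $S$ therefore contribute $o(m/\Delta)$ to the first sum, and $r=(1+o(1))m/\Delta=O(a)$. There are at least $(1-o(1))r\Delta-r^2=(1-o(1))m$ edges between $S$ and $T\setminus S$. This proves the claim about distance. Finally, \eqref{eq:columns} gives $\rho x_v=\langle\mathbf a_v,\bx\rangle=(p_v+o(1))\sqrt{\Delta/2}$. Since $\rho=(1+o(1))\sqrt{r\Delta}$, this is \eqref{eq:perron}.
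\end{proof}

In the setting of Proposition~\ref{prop:core}, put
$$
H=G[S],\qquad B=V(G)\setminus S,\qquad B^+=\{v\in B:d_S(v)>r/2\},\qquad t=|B^+| .
$$
Let $G^\circ=H\vee I_t$, where the independent set is $B^+$. Let $m^\circ=e(G^\circ)$ and $D=\dist(G,G^\circ)$. The choice of $B^+$ minimizes this distance, so $D=o(m)$. It follows that $rt=(1+o(1))m$ and $r=o(t)$. By Weyl's inequality, $\rho^\circ:=\rho(G^\circ)=(1+o(1))\sqrt m$, so $G^\circ$ has a split parameter $a^\circ$. Let $\bz=\bx_S/\|\bx_S\|$, and write $e(B)=e(G[B])$.

\begin{proposition}\label{prop:first}
In this setting,
\begin{gather}
\rho^2=\rho\,\bz^\top A(H)\bz+\sum_{v\in B}\bz(N_S(v))^2+o(e(B)),\label{eq:twostep}\\
a^\circ\ge a+\Big(\frac12-o(1)\Big)\frac D{\sqrt m},\qquad N(G)\ge N(G^\circ)-O(rDm^{k-1}).\label{eq:first}
\end{gather}
\end{proposition}

\begin{proof}
Let $C$ be the $S\times B$ block of $A$. Substitute $\rho\bx_B=C^\top\bx_S+A(G[B])\bx_B$ into $\rho\bx_S=A(H)\bx_S+C\bx_B$. This gives
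$$
\rho^2\|\bx_S\|^2=\rho\,\bx_S^\top A(H)\bx_S+\|C^\top\bx_S\|^2
+\sum_{vw\in E(G[B])}\big(\bx(N_S(v))x_w+\bx(N_S(w))x_v\big).
$$
We have $\bx(N_S(v))\le\sqrt r$. By \eqref{eq:perron}, each term of the last sum is $o(1)$, and $\|\bx_S\|^2=\frac12+o(1)$. This proves \eqref{eq:twostep}.

Let $D_-$ be the number of missing edges between $S$ and $B^+$. Let $D_+$ be the number of edges between $S$ and $B\setminus B^+$. Then $D=D_-+D_++e(B)$ and $m-m^\circ=D_+-D_-+e(B)$. All entries of $\bz$ are $(1+o(1))/\sqrt r$. If $v\in B^+$ misses $i<r/2$ vertices of $S$, then
$$
\bz(S)^2-\bz(N_S(v))^2=(1+o(1))\frac{i(2r-i)}r\ge\Big(\frac32-o(1)\Big)i .
$$
If $v\in B\setminus B^+$, then $\bz(N_S(v))^2\le(\frac12+o(1))d_S(v)$. Put $f(X)=X^2-(\bz^\top A(H)\bz)X$. By \eqref{eq:twostep},
$$
f(\rho)\le t\,\bz(S)^2-\tfrac32D_-+\tfrac12D_++o(D)\le t\,\bz(S)^2+m-m^\circ-\tfrac12D+o(D).
$$
By \eqref{eq:rayleigh}, $f(\rho^\circ)\ge t\,\bz(S)^2$. Also $f(\rho)-f(\rho^\circ)=(2+o(1))\sqrt m\,(\rho-\rho^\circ)$ and $|m-m^\circ|\le D$. Hence
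$$
\rho-\rho^\circ\le\frac{m-m^\circ-D/2+o(D)}{2\sqrt m}.
$$
On the other hand, \eqref{eq:dg} gives
$$
\rho-\rho^\circ=\Big(\frac12+o(1)\Big)(a-a^\circ)+\frac{m-m^\circ+o(D)}{2\sqrt m}.
$$
These two relations prove the bound on $a^\circ$.

An $\ell$-cycle of $G^\circ$ has at most $k$ vertices in $B^+$. So each edge between $S$ and $B^+$ lies in $O(r^kt^{k-1})=O(rm^{k-1})$ such cycles. Only $D_-$ edges of $G^\circ$ are absent from $G$, and the last claim follows.
\end{proof}

The second comparison concerns joins. If $H$ has $r$ vertices and $s$ edges, let $\bar s=\binom r2-s$ be its number of non-edges, let $d_u$ denote its degrees, and let $\bar d=2s/r$.

\begin{proposition}\label{prop:second}
Let $G=H\vee I_t$ with $r=o(t)$, and suppose that $G$ has split parameter $a\ge k$. Then $a\le r$ and
$$
N(G)\ge F(a,m)+c\,\bar s\,m^k/r^2 .
$$
If $r$ is bounded, then also $a\le\bar d+1$.
\end{proposition}

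\begin{proof}
If $\bar s=0$, then $a=r$ and there is nothing to prove. Assume $\bar s\ge1$. We have $r=o(\sqrt m)$. Comparison with $K_{r,t}$ gives $\rho,\mu=\sqrt{rt}+O(r)$, so $a=O(r)$.

\smallskip\noindent\emph{Step 1: the split parameter.}
Let $\be=\one_S/\sqrt r$, where $S=V(H)$, and let $\mathbf v=A(H)\be-\bar d\,\be$. Put
$$
\sigma^2=\|\mathbf v\|^2=\frac1r\sum_u(d_u-\bar d)^2\le\frac1r\sum_u(r-1-d_u)^2\le2\bar s .
$$
Scale the Perron vector so that its restriction to $S$ is $\be+\by$ with $\by\perp\be$. This restriction is an eigenvector of $tJ+\rho A(H)$ with eigenvalue $\rho^2$, where $J$ is the all-ones matrix. Projecting onto $\be$ gives $\rho^2=rt+\rho\bar d+\rho\,\mathbf v^\top\by$. Projecting onto $\be^\perp$ gives $\|\rho\by-\mathbf v\|\le r\|\by\|=o(\rho\|\by\|)$. Thus $\rho^2=rt+\rho\bar d+(1+o(1))\sigma^2$.

Compare this with $\rho^2=(a-1)\rho+M$. For $\zeta=a-1-\bar d$ we get
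\begin{equation}\label{eq:zeta}
\zeta\rho=\binom a2-s+(1+o(1))\sigma^2 .
\end{equation}
Here $\binom a2-s=\bar s-(r-a)(r+a-1)/2$ and $r-a=2\bar s/r-\zeta$. So $\zeta(\rho+O(r))=O(\bar s)$, and therefore
\begin{equation}\label{eq:param}
\zeta=O\Big(\frac{\bar s}{\sqrt m}\Big),\qquad r-a=(2+o(1))\frac{\bar s}r,\qquad M-rt=s-\binom a2=O(\bar s).
\end{equation}
In particular $a<r$. If $r$ is bounded, then \eqref{eq:zeta} and de Caen's inequality give
$$
\zeta\rho=\binom{\bar d+1}2-s+\sigma^2+o(1)\le-\frac{\bar d}2\Big(1-\frac{\bar d}{r-1}\Big)+o(1)<0 ,
$$
because $1-o(1)\le\bar d\le r-1-2/r$. This proves the last assertion of the proposition.

\smallskip\noindent\emph{Step 2: all closed walks.}
Let $E=\nu^2-\mu^2$. By \eqref{eq:nu}, $E=\Sigma-(a-1)$. The matrix $A$ has rank at most $r+1$. So at most $r-1$ inner eigenvalues are nonzero, and their sum is $\mu-\rho$. Summing $\lambda^2\ge-2\lambda-1$ over them gives $\Sigma\ge2(\rho-\mu)-(r-1)$. Since $\rho-\mu=a-1+E/(\nu+\mu)$, this reads $E\ge a-r+2E/(\nu+\mu)$. Hence $E\ge-2(r-a)=-O(\bar s/r)$.

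Let $\kappa$ be the largest absolute value of an inner eigenvalue. Comparison with $K_{r,t}$ and with $K_r\vee I_t$ gives $\kappa\le r$ and $\kappa\le1+\sqrt{2\bar s}$. Therefore
\begin{align*}
\tr A^\ell-(\rho^\ell-\nu^\ell)&\ge\nu^\ell-\mu^\ell-\kappa^{\ell-2}(E+a-1)\\
&\ge\Big(\frac\ell2+o(1)\Big)m^{k-1/2}E-\kappa^2r^{2k-2}\ge-O\Big(\frac{\bar s\,m^{k-1/2}}r\Big).
\end{align*}

\smallskip\noindent\emph{Step 3: non-injective closed walks.}
Passing from $K_r\vee I_t$ to $G$ destroys the walks counted in \eqref{eq:oneedge} for each of the $\bar s$ missing edges, and these families are disjoint. Since $(t)_k\le t^k$, Lemma~\ref{lem:poly} gives
$$
W'(G)\le W(r,t)-2\ell\bar s\,\varphi(r)r^{k-1}t^k=\ell\bar d\,\varphi(r)(rt)^k+W^*(r,rt).
$$
By \eqref{eq:param} and Lemma~\ref{lem:poly}, $W^*(a,M)-W^*(r,rt)=O(\bar sm^{k-1})$. Since $\varphi(r)=O(1/r)$, we also have
$$
(a-1)\varphi(r)M^k-\bar d\,\varphi(r)(rt)^k=\zeta\varphi(r)M^k+\bar d\,\varphi(r)\big(M^k-(rt)^k\big)=O\Big(\frac{\bar s\,m^{k-1/2}}r\Big).
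$$
Consequently,
$$
W(a,b)-W'(G)\ge\ell(a-1)\big(\varphi(a)-\varphi(r)\big)M^k-O\Big(\frac{\bar s\,m^{k-1/2}}r\Big).
$$
As $\psi'(x)\ge c/x^2$, we have $\varphi(a)-\varphi(r)\ge c(r-a)/(ar)$. By \eqref{eq:param}, the first term on the right is thus at least $c\,\bar s\,m^k/r^2$. It dominates the errors here and in Step~2, because $r=o(\sqrt m)$. The proposition now follows from \eqref{eq:trace} and \eqref{eq:W}.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[\bf Proof of Theorem~\ref{thm:split}]
The split graph attains equality. Suppose that no $\delta_k$ works. Then there is a sequence of pairs $(G,a)$ with
$$
k\le a=o(\sqrt m),\qquad\rho\ge g_a(m),\qquad N(G)\le F(a,m),
$$
in which $G$ is not $K_a\vee I_b$ together with isolated vertices.

By Lemmas~\ref{lem:moment} and~\ref{lem:poly}, $\rho-\sqrt m=O(a)$. So $G$ has a split parameter $a'$ with $a\le a'=o(\sqrt m)$, and $N(G)\le F(a',m)$. By \eqref{eq:W} and the lower bound on $W$, condition \eqref{eq:few} holds with $\eta=1$. Propositions~\ref{prop:first} and~\ref{prop:second} now give $a'\le a^\circ\le r=o(\sqrt m)$ and
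$$
N(G)\ge F(a^\circ,m^\circ)+c\,\bar s\,m^k/r^2-O(rDm^{k-1}).
$$
By Lemma~\ref{lem:poly},
$$
F(a^\circ,m^\circ)\ge F(a,m)+c(a^\circ-a)m^k-O(rDm^{k-1}).
$$
Use the bound on $a^\circ$ in \eqref{eq:first}, and note that $rm^{k-1}=o(m^{k-1/2})$. We obtain
$$
0\ge N(G)-F(a,m)\ge c\Big((a'-a)m^k+Dm^{k-1/2}+\frac{\bar s\,m^k}{r^2}\Big).
$$
Hence $a'=a$, $D=0$ and $\bar s=0$. So $G$ is $K_r\vee I_t$ apart from isolated vertices, and $r=a$. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:range}]
The upper bounds are Proposition~\ref{prop:construction}. The lower bound in (ii) follows from Lemma~\ref{lem:moment}, because $\rho^\ell-(2m-\rho^2)^{\ell/2}$ increases with $\rho$.

For (i), choose for each $m$ any graph $G$ attaining the minimum. Put $\alpha=s_n\psi(n)/n$, so that $N(G)\le(\alpha+o(1))m^k$. By Lemma~\ref{lem:moment}, $G$ has a bounded split parameter $a'>a$. Thus $\rho^\ell-\nu^\ell=(\ell(a'-1)+o(1))m^k$. Since
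$$
2\alpha\le\Big(a-1+\frac2n\Big)\Big(1-\frac2n\Big)<a-1 ,
$$
condition \eqref{eq:few} holds for some fixed $\eta>0$. We obtain a core $H$ of bounded order $r$, with $s$ edges. Propositions~\ref{prop:first} and~\ref{prop:second} give
$$
a+\Big(\frac12-o(1)\Big)\frac D{\sqrt m}<a^\circ\le\frac{2s}r+1\le r .
$$
Hence $r\ge n$, $s\ge s_r$ and $D=O(\sqrt m)$. In particular $rt=m+O(\sqrt m)$. By \eqref{eq:first},
$$
N(G)\ge s(r-2)_{k-1}(t)_k-O(m^{k-1/2})=\frac{s\,\psi(r)}r\,m^k-O(m^{k-1/2}).
$$
Observation~\ref{obs:opt} completes the proof. It also shows that $(r,s)=(n,s_n)$ for all large $m$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:threshold}]
Put $\theta=g_k(m)$, $r=k+1$, $s=\lceil k^2/2\rceil$ and $\tau=m/r$. Then $\bar s=\lfloor k/2\rfloor$ and $\bar d=k-1+\epsilon_k/r$, so
\begin{equation}\label{eq:theta}
\theta^2-\bar d\theta=m-\epsilon_k\sqrt m/r+O(1).
\end{equation}
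We consider $m$-edge graphs with a partition $S\cup B$ such that $H=G[S]$ has $r$ vertices and $s$ edges, and all but $O(\sqrt m)$ edges join $S$ to vertices of $B$ that are complete to $S$. By the preceding proof with $a=k$, every extremal graph has this form and satisfies \eqref{eq:twostep}. For $v\in B$ write $j_v=d_S(v)$, and put
$$
\Lambda=\sum_{v\in B}\frac{j_v(r-j_v)}r,\qquad R=\frac{\epsilon_k\sqrt m}r-\Lambda .
$$
Note that
\begin{equation}\label{eq:Lambda}
\sum_{v\in B}j_v^2/r=m-s-e(B)-\Lambda .
\end{equation}

\smallskip\noindent\emph{Step 1: counting cycles.}
Let $N_1$ be the number of $\ell$-cycles that have $k$ vertices in $B$ and no edge inside $B$. Such a cycle arises from a Hamilton cycle of the complete graph on $S$ by keeping one edge, which must lie in $H$, and subdividing the other $k$ edges. A pair $uu'\subseteq S$ has $c_{uu'}=\tau+O(\sqrt m)$ common neighbors in $B$.

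One pair lies in $(k-1)!$ Hamilton cycles. Two pairs lie in $(k-2)!$ Hamilton cycles if they meet, and in $2(k-2)!$ if they are disjoint. So the pair $uu'$ is subdivided in $(k-2)!\,w_{uu'}$ of the configurations, where $w_{uu'}=2s-d_u-d_{u'}$. Expanding the products of the codegrees around $\tau$ gives
\begin{equation}\label{eq:linear}
N_1=\alpha_km^k-(k-2)!\,\tau^{k-1}\sum_{uu'}w_{uu'}(\tau-c_{uu'})+O(m^{k-1}).
\end{equation}

For $X\subseteq S$ with $|X|=j$, let $w(X)$ be the sum of $w_{uu'}$ over the pairs in $X$, and let $\pi(X)=\sum_{u\in X}(d_u-\bar d)$. Then $w(X)=(j-1)\big(js(k-1)/r-\pi(X)\big)$. Put
$$
\gamma'=\frac{w(S)}r=\frac{k(k-1)s}r,\qquad \gamma=(k-1)\Big(s+\frac{k-1}k\bar s\Big)>\gamma' .
$$
Direct substitution gives
$$
j\gamma'-w(X)=\gamma\,\frac{j(r-j)}r-L(X),\qquad
L(X):=\frac{(k-1)^2}k\,\bar s\,\frac{j(r-j)}r-(j-1)\pi(X).
$$
Clearly $L(\emptyset)=L(S)=0$. Now let $1\le j\le k$. Since $d_u\ge k-\bar s$, we have
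$$
\pi(X)=\sum_{u\notin X}(\bar d-d_u)\le(r-j)\frac{(k-1)\bar s}r,\qquad\text{and also}\qquad j-1\le\frac{k-1}k\,j .
$$
So $L(X)\ge0$. Equality holds exactly when $j=k$ and the omitted vertex meets every non-edge of $H$, that is, when $X$ is a $k$-clique. In the remaining cases $L(X)\ge c$, since there are only finitely many pairs $(H,X)$.

We have $\sum w_{uu'}c_{uu'}=\sum_{v\in B}w(N_S(v))$ and $r\tau=s+e(B)+\sum_vj_v$. Also $\beta_k=(k-2)!\,\gamma\epsilon_k/r^k$. Thus \eqref{eq:linear} becomes
\begin{equation}\label{eq:count}
N_1=\alpha_km^k-\beta_km^{k-1/2}+(k-2)!\,\tau^{k-1}\Big(\gamma R-\gamma'e(B)+\sum_{v\in B}L(N_S(v))+O(1)\Big).
\end{equation}
If $B$ is independent, every $\ell$-cycle has exactly $k$ vertices in $B$ and contains all of $S$. In that case $N(G)=N_1$.

\smallskip\noindent\emph{Step 2: the upper bound.}
Let $K$ be a large constant. Since $\gcd(k,r)=1$, we can choose an integer $q$ with $kq\equiv m-s\pmod r$ and $K\le\epsilon_k\sqrt m/k-q<K+r$. Let $G=Y(0,\dots,0,q,t)$ have $m$ edges. Then $\Lambda=kq/r$, so $kK/r\le R=O(1)$. By \eqref{eq:rayleigh} with $\bz$ constant and by \eqref{eq:Lambda}, we have $\rho^2-\bar d\rho\ge m-s-\Lambda$. For large $K$, \eqref{eq:theta} then gives $\rho>\theta$. All the terms $L(N_S(v))$ vanish, so \eqref{eq:count} gives the upper bound in (i).

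\smallskip\noindent\emph{Step 3: the lower bound and the structure.}
Let $G$ be extremal, and let $t_0=(1+o(1))m/r$ be the number of $v\in B$ with $j_v=r$. The first two terms on the right of \eqref{eq:twostep} add up to $\bz^\top(t_0J+Q)\bz$, where
$$
Q=\rho A(H)+\sum_{v\in B,\ j_v<r}\one_{N_S(v)}\one_{N_S(v)}^\top,\qquad \|Q\|=O(\sqrt m).
$$
Let $\be=\one_S/\sqrt r$, and let $\xi$ be the norm of the component of $\bz$ orthogonal to $\be$. Then
$$
\bz^\top(t_0J+Q)\bz\le rt_0(1-\xi^2)+\be^\top Q\be+O(\xi\sqrt m)\le rt_0+\be^\top Q\be+O(1).
$$
By \eqref{eq:twostep} and \eqref{eq:Lambda}, it follows that $\rho^2-\bar d\rho\le m-\Lambda-(1-o(1))e(B)+O(1)$. Since $\rho>\theta$, \eqref{eq:theta} gives
$$
R\ge(1-o(1))e(B)-O(1).
$$
As $\gamma>\gamma'$, we get $\gamma R-\gamma'e(B)\ge c\,e(B)-O(1)$. Now \eqref{eq:count} proves the lower bound in (i).

Comparison with Step~2 shows that $e(B)$, $R$ and $\sum_vL(N_S(v))$ are all $O(1)$. So for all but $O(1)$ vertices $v\in B$, the set $N_S(v)$ is empty, all of $S$, or a $k$-clique. Since $R=O(1)$, the last type occurs $\epsilon_k\sqrt m/k+O(1)$ times. In particular $H$ contains $K_k$, and so $H\cong H_k$. This proves (ii).

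\smallskip\noindent\emph{Step 4: nested neighborhoods.}
Replace each edge inside $B$ by a new pendant edge at a vertex $u\in S$ with $z_u^2\ge1/r$. This creates no cycle. By \eqref{eq:twostep} and \eqref{eq:rayleigh}, it does not decrease $\rho$. So we may assume that $B$ is independent.

Label $S$ by $1,\dots,r$. For $i<j$ in $S$, the Kelmans operation \cite{Kel} replaces $(A_{iv},A_{jv})$ by $(\max\{A_{iv},A_{jv}\},\min\{A_{iv},A_{jv}\})$ for every $v\ne i,j$. It preserves $m$, $s$, the independence of $B$ and all the numbers $j_v$. It does not decrease the spectral radius \cite{Csi}.

It also does not increase $N(G)$. Indeed, every $\ell$-cycle contains both $i$ and $j$, so it consists of two $i$--$j$ paths. Fix the interiors of these paths. The number of cycles with these interiors is a product of two factors, one for each path. The factor is $A_{ij}$ for an empty interior and $A_{iv}A_{jv}$ for a single vertex $v$. It is $A_{iv}A_{jv'}+A_{iv'}A_{jv}$ for an interior with ends $v\ne v'$. The operation increases none of these factors.

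Repeat the operation until it has no effect for any $i<j$. This terminates, because each effective step moves edges to a smaller label. We obtain an extremal graph in which the neighbors in $S$ of each vertex of $B$ form an initial segment, as do those of the vertex $k+1$. We still have $R=O(1)$, so \eqref{eq:count} gives $\sum_vL(N_S(v))=O(1)$. As $\epsilon_k\sqrt m/k+O(1)$ vertices have neighborhood $\{1,\dots,k\}$, this set is a clique. Hence $H=H_k$ with its given labeling, and (iii) follows.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:C5}]
Let $\theta=g_2(m)$, so that $m=\theta^2-\theta+1$. By Theorem~\ref{thm:threshold}(iii), it suffices to consider the graphs $Y(p,q,t)$ with
$$
m=2+p+2q+3t,\qquad p=O(1),\qquad y:=p+q=\sqrt m/2+O(1).
$$
The two edges of $H_2$ lie in $t(t-1)$ and $t(t+q-1)$ five-cycles, respectively. So the graph has $t(2t+q-2)$ five-cycles.

Eliminating the independent set shows that, up to a power of $X$, the characteristic polynomial is
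\begin{align*}
\chi(X)&=\det\begin{pmatrix}X^2-t-q-p&-X-t-q&-X-t\\-X-t-q&X^2-t-q&-t\\-X-t&-t&X^2-t\end{pmatrix}\\
&=X^6-mX^4-(2q+4t)X^3+\big(q(p+1)+2t(p+q)\big)X^2+2tqX-tpq .
\end{align*}
Comparison with $K_{3,t}$ shows that the second largest eigenvalue is $O(m^{1/4})$. Hence $\rho>\theta$ if and only if $\chi(\theta)<0$.

Put $\xi=\theta-2y-1=O(1)$. Then $2q=\theta-\xi-1-2p$ and $3t=\theta^2-2\theta+\xi+p$. Substituting these values and $m=\theta^2-\theta+1$ gives
$$
3\chi(\theta)=-\xi\theta^4+\Big(\xi+\frac72+2p\Big)\theta^3+\Big(\frac12+p-2p^2+O(|\xi|)\Big)\theta^2+O(\theta).
$$
Let $z=m-4y^2-2y-1$. This is an integer, and it equals $\xi(2\theta-1-\xi)$. Therefore
$$
6\chi(\theta)=(7+4p-z)\theta^3+O\big((1+|z|)\theta^2\big).
$$
So $\rho>\theta$ if $z\ge8+4p$, and $\rho<\theta$ if $z\le6+4p$. If $z=7+4p$, then $2\xi\theta=z+z/(2\theta)+O(\theta^{-2})$, and
$$
6\chi(\theta)=\Big(\frac92+4p-4p^2\Big)\theta^2+O(\theta).
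$$
This is positive for $p\in\{0,1\}$. Moreover, $z=7+4p$ and $m=2+3t+2y-p$ imply $p\equiv y^2\pmod3$, which excludes $p=2$. Thus for $p\le2$,
$$
\rho>\theta\quad\Longleftrightarrow\quad m\ge4y^2+2y+9+4p .
$$

If $p\ge3$ and $\rho>\theta$, then $z\ge7+4p$. In that case $Y(p-3,q+3,t-1)$ has $m$ edges, spectral radius greater than $\theta$, and fewer five-cycles. So an extremal graph $Y(p,q,t)$ has $p\le2$, that is, $p=p_y$.

Finally, increasing $y$ by one replaces $(p,q,t)$ by $(2,q-1,t)$ if $p=0$, and by $(p-1,q+2,t-1)$ otherwise. Both changes decrease $t(2t+q-2)$. Hence the minimum occurs at the largest $y$ satisfying $4y^2+2y+9+4p_y\le m$.
\end{proof}

\end{document}
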